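\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\g}{\gamma(H,E)}

\begin{document}

\title[A short proof of a maximal inequality]
{A short proof of the maximal inequality for stochastic convolutions in $2$-smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t=\int_0^t e^{(t-s)A}g_s\ud W_s$ be a stochastic convolution with a $C_0$-contraction semigroup on a $2$-smooth Banach space $E$. We give a short proof of the theorem of van Neerven and Zhu that $X$ has a continuous version satisfying
$$\E\sup_{0\le t\le T}\|X_t\|^p\le C^p\,\E\Big(\int_0^T\|g_t\|_{\g}^2\ud t\Big)^{p/2},\qquad 0<p<\infty.$$
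An elementary inequality for finite sequences in $E$ reduces this estimate, for all $p$ at once, to the Burkholder--Davis--Gundy inequality for one real-valued martingale. The resulting constant has the optimal order $\sqrt p$ as $p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a real Banach space which is \emph{$2$-smooth}, that is, whose modulus of smoothness satisfies $\rho(t)\le\frac12D^2t^2$ for some $D>0$ and all $t>0$. Written out, this says that
\begin{equation}\label{eq:smooth}
\|x+y\|+\|x-y\|\le 2\|x\|+D^2\frac{\|y\|^2}{\|x\|},\qquad x,y\in E,\ x\ne0.
\end{equation}
Suppose that $A$ generates a $C_0$-semigroup of contractions on $E$, that $W$ is a cylindrical Brownian motion in a Hilbert space $H$, and that $g$ is a progressively measurable process in the space $\g$ of $\gamma$-radonifying operators. We are concerned with the paths of the mild solution
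$$X_t=\int_0^te^{(t-s)A}g_s\ud W_s$$
of $\mathrm{d}X_t=AX_t\ud t+g_t\ud W_t$, $X_0=0$, and with the estimate
\begin{equation}\label{eq:max}
\E\sup_{0\le t\le T}\|X_t\|^p\le C^p\,\E\Big(\int_0^T\|g_t\|_{\g}^2\ud t\Big)^{p/2}.
\end{equation}

In Hilbert spaces \eqref{eq:max} is due to Kotelenez \cite{Kot}, Tubaro \cite{Tub} and Ichikawa \cite{Ich}, and Hausenblas and Seidler \cite{HS} found a quick proof by unitary dilation. Brze\'zniak and Peszat \cite{BP} treated a class of spaces in which a power of the norm is twice differentiable. The general $2$-smooth case was settled by van Neerven and Zhu \cite{NZ}. They prove a local Lipschitz estimate for the derivative of $\|\cdot\|^p$, build on it an It\^o formula with a remainder term, apply that formula after a resolvent regularisation, and reach $p<2$ through Lenglart's inequality. The It\^o formula method is developed further in \cite{NV20,ZBL}.

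A second proof, by van Neerven and Veraar \cite{NV22}, covers evolution families and gives $C=O(\sqrt p)$. It discretises time and extends the Burkholder--Rosenthal inequality of Pinelis \cite{Pin} to sequences in which martingale increments alternate with contractions. Zorin-Kranich \cite{ZK} obtained a weighted square function estimate for such sequences by means of a Bellman function. A recent account of the available methods is given in \cite{VW}.

The purpose of this note is to show that the theorem of \cite{NZ} follows directly from the classical Burkholder--Davis--Gundy inequality \cite[Theorem IV.4.1]{RY}: for each $0<p<\infty$ there is a constant $B_p$ such that every continuous \emph{real-valued} local martingale $N$ with $N_0=0$ satisfies
\begin{equation}\label{eq:BDG}
\E\sup_{0\le t\le T}|N_t|^p\le B_p^p\,\E\langle N\rangle_T^{p/2}.
\end{equation}

\begin{thm}\label{thm:main}
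Let $E$, $A$, $W$ and $g$ be as above, and assume that $\int_0^T\|g_t\|_{\g}^2\ud t$ is finite almost surely. Then $(X_t)_{t\in[0,T]}$ is well defined and admits a continuous version. This version satisfies \eqref{eq:max} for every $0<p<\infty$, with the constant given by
$$C^r=(2B_p)^r+(2D+1)^r,\qquad r=\min\{p,1\}.$$
\end{thm}

The idea is to expand the norm itself rather than a power of it. By \eqref{eq:smooth}, the error in the first order expansion is small far from the origin, and near the origin there is nothing to estimate. We therefore sum the expansion only from the last visit to a suitable ball. This bounds the maximum, path by path, in terms of a real martingale and a square function (Lemma \ref{lem:path}). It remains to let the mesh of the partition tend to zero, which we do for a dense class of integrands whose convolutions are finite sums.

Besides \eqref{eq:BDG}, the only input is the construction of the stochastic integral, which is needed to state the theorem. We use no It\^o formula, no continuity estimate for the derivative of the norm, and no vector-valued Burkholder or Rosenthal inequality. The generator plays no role, and the exponents $p<2$ need no separate argument.

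Several ingredients have precedents. Closest to Lemma \ref{lem:path} is a lemma of Cutkosky and Mehta \cite[Lemma 10]{CM}, from stochastic optimisation, which bounds the norm of a sum of vectors in a smooth space by a scalar sum and a square function. Lemma \ref{lem:path} is a variant which allows a contraction at each step. Deterministic inequalities were used for a similar purpose by Rakhlin and Sridharan \cite{RS}, and reductions of vector-valued martingales to planar ones are due to Kallenberg and Sztencel \cite{KS} and, in smooth spaces, to Ding, Lee and Peres \cite{DLP}. Summing from a last visit is familiar from Skorokhod's reflection lemma. The discretisation in Section \ref{sec:orbits} is a form of the splitting used in \cite{Kot,NV22}. What we add is the observation that a pathwise bound of this kind survives the contractions and can replace all the vector-valued martingale theory in the earlier proofs.

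\section{A pathwise inequality for $\|\cdot\|$}\label{sec:path}

For $x\ne0$ choose, by the Hahn--Banach theorem, $f_x\in E^*$ with $\|f_x\|=1$ and $f_x(x)=\|x\|$. Put $f_0=0$. Since $\|x\pm y\|\ge f_x(x\pm y)$, the two numbers $\|x\pm y\|-\|x\|\mp f_x(y)$ are non-negative. Their sum is estimated by \eqref{eq:smooth}, and so
\begin{equation}\label{eq:expand}
0\le\|x+y\|-\|x\|-f_x(y)\le D^2\frac{\|y\|^2}{\|x\|},\qquad x\ne0.
\end{equation}
In particular $f_x(y)=\lim_{n\to\infty}n(\|x+y/n\|-\|x\|)$ for $x\neq0$. Hence $x\mapsto f_x(y)$ is a Borel function for each $y\in E$.

\begin{lem}\label{lem:path}
Let $x_0=0$, and let $x_j,y_j,d_j\in E$ satisfy
$$x_j=y_j+d_j,\qquad\|y_j\|\le\|x_{j-1}\|,\qquad j=1,\dots,n.$$
Put $m_k=\sum_{j=1}^kf_{y_j}(d_j)$ and $\sigma=(\sum_{j=1}^n\|d_j\|^2)^{1/2}$. Then
$$\max_{1\le k\le n}\|x_k\|\le2\max_{1\le k\le n}|m_k|+(2D+1)\sigma.$$
\end{lem}

\begin{proof}
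If $\sigma=0$, all $x_k$ vanish. Let $\sigma>0$ and fix $k$. Since $y_1=0$, there is a largest $i\le k$ with $\|y_i\|\le D\sigma$, and for this index $\|x_i\|\le(D+1)\sigma$. For $i<j\le k$ we have $D\sigma<\|y_j\|\le\|x_{j-1}\|$, so \eqref{eq:expand} gives
$$\|x_j\|\le\|x_{j-1}\|+f_{y_j}(d_j)+\frac D\sigma\|d_j\|^2.$$
Summing over these $j$, we arrive at
\begin{equation}\label{eq:lastvisit}
\|x_k\|\le(D+1)\sigma+(m_k-m_i)+D\sigma,
\end{equation}
which implies the assertion.
\end{proof}

\section{Piecewise orbits}\label{sec:orbits}

Fix $T>0$ and a probability space $(\Omega,\F,\P)$ with a filtration $(\F_t)_{t\in[0,T]}$ for which $W$ is a cylindrical Brownian motion. We may assume that $\F_0$ contains the null sets. If $h_1,\dots,h_L\in H$ are orthonormal and the operator $G:H\to E$ vanishes on their orthogonal complement, then by definition
\begin{equation}\label{eq:gamma}
GW_t=\sum_{l=1}^L(W_th_l)\,Gh_l,\qquad\|G\|_{\g}^2=\E\Big\|\sum_{l=1}^L\gamma_l\,Gh_l\Big\|^2,
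\end{equation}
where the $\gamma_l$ are independent standard Gaussian variables. The space $\g$ is the completion of the finite rank operators in this norm, which dominates the operator norm. It is immediate from \eqref{eq:gamma} that $G\mapsto e^{tA}G$ defines a $C_0$-contraction semigroup on $\g$.

Let $M$ be the space of progressively measurable $\g$-valued processes $\xi$ for which
$$V(\xi):=\int_0^T\|\xi_t\|_{\g}^2\ud t$$
is finite almost surely; here $\xi^n\to\xi$ means that $V(\xi^n-\xi)\to0$ in probability. For $0<p<\infty$ let $M^p$ be the subspace on which the (quasi-)norm $(\E V(\xi)^{p/2})^{1/p}$ is finite. A \emph{step process} has the form $\sum_i1_{(s_{i-1},s_i]}G_i$, where $(s_i)$ is a finite partition of $[0,T]$ and each $G_i$ is $\F_{s_{i-1}}$-measurable and takes finitely many values, all of finite rank. Its stochastic integral is $\sum_iG_i(W_{s_i}-W_{s_{i-1}})$. We recall three standard facts from the construction of the integral (see \cite{Nei,Ond}).
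\begin{enumerate}
\item[(a)] The step processes are dense in $M$ and in each $M^p$.
\item[(b)] The integral extends to a continuous linear map from $M$ to $L^0(\Omega;E)$.
\item[(c)] If $\xi\in M$ and $\tau\le T$ is a stopping time, the integrals of $\xi$ and $1_{[0,\tau]}\xi$ agree almost surely on $\{\tau=T\}$.
\end{enumerate}
For fixed $t$, the map $g\mapsto1_{(0,t]}e^{(t-\cdot)A}g$ takes $M$ into itself and does not increase $V$. By (b), $X_t$ is therefore well defined and depends continuously, in probability, on $g\in M$.

With $s_i$ and $G_i$ as for a step process, we call
\begin{equation}\label{eq:orbit}
g_s=\sum_i1_{(s_{i-1},s_i]}(s)\,e^{(s-s_{i-1})A}G_i
\end{equation}
a \emph{piecewise orbit}.

\begin{lem}\label{lem:dense}
The piecewise orbits form a dense linear subspace of $M^p$ for every $0<p<\infty$.
\end{lem}

\begin{proof}
By the semigroup law, the form \eqref{eq:orbit} is preserved when the partition is refined. Hence the piecewise orbits form a linear space. Now write a given step process $\xi$ over a partition of mesh at most $\delta$, and let $g$ be the piecewise orbit with the same coefficients. Then
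$$\|g_s-\xi_s\|_{\g}\le\max_G\sup_{0\le u\le\delta}\|e^{uA}G-G\|_{\g},$$
where $G$ runs through the finitely many values of $\xi$. The right-hand side tends to $0$ with $\delta$, and density follows from (a).
\end{proof}

Let $g$ be given by \eqref{eq:orbit}. For fixed $t$ the integrand $1_{(0,t]}e^{(t-\cdot)A}g$ is a step process, so
\begin{equation}\label{eq:explicit}
X_t=\sum_{i:\,s_{i-1}<t}e^{(t-s_{i-1})A}G_i(W_{t\wedge s_i}-W_{s_{i-1}}).
\end{equation}
This formula defines a continuous adapted version of $X$. Let $\Pi=\{0=t_0<\dots<t_n=T\}$ be any refinement of $(s_i)$, and put $\delta_j=t_j-t_{j-1}$ and $|\Pi|=\max_j\delta_j$. Then $g_{t_j}$ is $\F_{t_{j-1}}$-measurable, and \eqref{eq:explicit} gives
\begin{equation}\label{eq:recursion}
X_{t_j}=e^{\delta_jA}X_{t_{j-1}}+d_j,\qquad d_j:=g_{t_j}(W_{t_j}-W_{t_{j-1}}).
\end{equation}
The next lemma is proved like the classical formula for the quadratic variation of Brownian motion.

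\begin{lem}\label{lem:qv}
Put $Q_\Pi=\sum_j\|d_j\|^2$ and $R_\Pi=\sum_j\delta_j\|g_{t_j}\|_{\g}^2$. For every $0<p<\infty$, both $\E Q_\Pi^{p/2}$ and $\E R_\Pi^{p/2}$ tend to $\E V(g)^{p/2}$ as $|\Pi|\to0$.
\end{lem}

\begin{proof}
The process $g$ is uniformly bounded and piecewise continuous, so the Riemann sums $R_\Pi$ converge to $V(g)$ pointwise and boundedly.

In \eqref{eq:gamma}, one finite system $h_1,\dots,h_L$ serves for all values of $g$. Since the increment $W_{t_j}-W_{t_{j-1}}$ is independent of $\F_{t_{j-1}}$, it follows that
$$\E(\|d_j\|^2\,|\,\F_{t_{j-1}})=\delta_j\|g_{t_j}\|_{\g}^2,\qquad(\E\|d_j\|^{2q})^{1/q}\le c_q\delta_j\quad(1\le q<\infty),$$
with $c_q$ depending only on $q$ and $g$. Thus $Q_\Pi-R_\Pi$ is a sum of martingale differences, and by orthogonality
$$\E|Q_\Pi-R_\Pi|^2\le\sum_j\E\|d_j\|^4\le c_2^2T|\Pi|.$$
Hence $Q_\Pi\to V(g)$ in probability. By Minkowski's inequality $(\E Q_\Pi^q)^{1/q}\le c_qT$ for all $q\ge1$, so the variables $Q_\Pi^{p/2}$ are uniformly integrable.
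\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The estimate is proved in Step 1; the other two steps are the usual approximation and localisation. For a real random variable $\eta$ write $\|\eta\|_p=(\E|\eta|^p)^{1/p}$. With $r=\min\{p,1\}$, the functional $\|\cdot\|_p^r$ is subadditive.

\smallskip
\emph{Step 1} -- Let $g$ be a piecewise orbit and let $\Pi$ be as above. By \eqref{eq:recursion} and contractivity, Lemma \ref{lem:path} applies at each point of $\Omega$ to $x_j=X_{t_j}$ and $y_j=e^{\delta_jA}X_{t_{j-1}}$. To identify the sums $m_k$, take $h_1,\dots,h_L$ as in the preceding proof and put
$$\phi_j:=g_{t_j}^*f_{y_j}=\sum_{l=1}^Lf_{y_j}(g_{t_j}h_l)\,h_l.$$
This $H$-valued variable is $\F_{t_{j-1}}$-measurable, because $y_j$ and the finitely-valued $g_{t_j}$ are, and $x\mapsto f_x(y)$ is Borel. Moreover $\|\phi_j\|_H\le\|g_{t_j}\|_{\g}$. Therefore
$$N_t:=\sum_{j=1}^n\sum_{l=1}^L(\phi_j,h_l)_H\,(W_{t\wedge t_j}h_l-W_{t\wedge t_{j-1}}h_l)$$
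is a continuous real martingale with
$$N_{t_k}=\sum_{j=1}^kf_{y_j}(d_j)=m_k,\qquad\langle N\rangle_T=\sum_{j=1}^n\delta_j\|\phi_j\|_H^2\le R_\Pi.$$
Lemma \ref{lem:path} now yields
$$\max_k\|X_{t_k}\|\le2\sup_{0\le t\le T}|N_t|+(2D+1)Q_\Pi^{1/2},$$
and by \eqref{eq:BDG},
$$\Big\|\max_k\|X_{t_k}\|\Big\|_p^r\le(2B_p)^r\|R_\Pi^{1/2}\|_p^r+(2D+1)^r\|Q_\Pi^{1/2}\|_p^r.$$
Let $|\Pi|\to0$ along a sequence. As $X$ is continuous, $\max_k\|X_{t_k}\|\to\sup_t\|X_t\|$. Fatou's lemma and Lemma \ref{lem:qv} give \eqref{eq:max} with the stated constant.

\smallskip
\emph{Step 2} -- Let $g\in M^p$. By Lemma \ref{lem:dense} there are piecewise orbits $g^n\to g$ in $M^p$. Step 1, applied to their differences, shows that their convolutions $X^n$ form a Cauchy sequence in $L^p(\Omega;C([0,T];E))$. Its limit satisfies \eqref{eq:max}. This limit is a version of $X$, since $X_t^n\to X_t$ in probability for every $t$.

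\smallskip
\emph{Step 3} -- Let $g\in M$, and put
$$\tau_n=T\wedge\inf\Big\{t\in[0,T]:\int_0^t\|g_s\|_{\g}^2\ud s\ge n\Big\},\qquad n\ge1.$$
Then $1_{[0,\tau_n]}g\in M^2$, so by Step 2 its convolution has a continuous version $Y^n$. The events $\Omega_n=\{\tau_n=T\}$ increase to a set of probability one, and by (c), for each $t$ we have $Y_t^n=X_t$ almost surely on $\Omega_n$. Put $\Omega_0=\emptyset$. The process which equals $Y^n$ on $\Omega_n\setminus\Omega_{n-1}$, and $0$ on the remaining null set, is a continuous version of $X$.

Any two continuous versions are indistinguishable. Hence this version satisfies \eqref{eq:max} for every $p$ such that $g\in M^p$. For all other $p$ the right-hand side of \eqref{eq:max} is infinite. \qed

\smallskip
The same proof also gives the refinements of Theorem \ref{thm:main} quoted from \cite{NV22} in the introduction.

\begin{rem}[Evolution families]
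Let $(S(t,s))_{0\le s\le t\le T}$ be a strongly continuous family of contractions on $E$ with $S(t,t)=I$ and $S(t,s)S(s,u)=S(t,u)$. Theorem \ref{thm:main} holds for $\int_0^tS(t,s)g_s\ud W_s$ with the same constant: replace $e^{(t-s)A}$ by $S(t,s)$ throughout. In Lemma \ref{lem:dense} one uses the uniform continuity of $(t,s)\mapsto S(t,s)G$.
\end{rem}

\begin{rem}[The constant]
The factor $2$ in front of $B_p$ can be removed by a choice of signs borrowed from \cite{CM}. Put $\tilde m_0=0$ and $\tilde m_j=\tilde m_{j-1}+\varepsilon_jf_{y_j}(d_j)$, where $\varepsilon_j=1$ if $\tilde m_{j-1}\ge0$ and $\varepsilon_j=-1$ otherwise. Then
$$|\tilde m_j|\ge\varepsilon_j\tilde m_j=|\tilde m_{j-1}|+f_{y_j}(d_j),$$
so that $m_k-m_i\le|\tilde m_k|$ in \eqref{eq:lastvisit}. In Step 1 the sign $\varepsilon_j$ is $\F_{t_{j-1}}$-measurable, and we may replace $\phi_j$ by $\varepsilon_j\phi_j$. For $p\ge1$ this gives \eqref{eq:max} with
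$$C=B_p+2D+1.$$
For $p\ge2$ one can take $B_p=4\sqrt p$ (see \cite{CK} and \cite[Section 1]{VW}), and thus $C=4\sqrt p+2D+1$. For comparison, the constant in \cite{NV22} is $10D\sqrt p$, where $D\ge1$ is such that $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2$ for all $x,y\in E$. By concavity of the square root, that condition implies \eqref{eq:smooth} with the same $D$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} Z. Brze\'zniak, S. Peszat,
\textit{Maximal inequalities and exponential estimates for stochastic convolutions in Banach spaces},
in: ``Stochastic processes, physics and geometry: new interplays, I'', CMS Conf. Proc. \textbf{28}: 55--64, 2000.

\bibitem{CK} E. Carlen, P. Kr\'ee,
\textit{$L^p$ estimates on iterated stochastic integrals},
Ann. Probab. \textbf{19}: 354--368, 1991.

\bibitem{CM} A. Cutkosky, H. Mehta,
\textit{High-probability bounds for non-convex stochastic optimization with heavy tails},
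Adv. Neural Inf. Process. Syst. \textbf{34}, 2021; arXiv:2106.14343.

\bibitem{DLP} J. Ding, J.R. Lee, Y. Peres,
\textit{Markov type and threshold embeddings},
Geom. Funct. Anal. \textbf{23}: 1207--1229, 2013.

\bibitem{HS} E. Hausenblas, J. Seidler,
\textit{A note on maximal inequality for stochastic convolutions},
Czechoslovak Math. J. \textbf{51}: 785--790, 2001.

\bibitem{Ich} A. Ichikawa,
\textit{Some inequalities for martingales and stochastic convolutions},
Stochastic Anal. Appl. \textbf{4}: 329--339, 1986.

\bibitem{KS} O. Kallenberg, R. Sztencel,
\textit{Some dimension-free features of vector-valued martingales},
Probab. Theory Related Fields \textbf{88}: 215--247, 1991.

\bibitem{Kot} P. Kotelenez,
\textit{A submartingale type inequality with applications to stochastic evolution equations},
Stochastics \textbf{8}: 139--151, 1982.

\bibitem{NV20} J. van Neerven, M. Veraar,
\textit{Maximal estimates for stochastic convolutions in $2$-smooth Banach spaces and applications to stochastic evolution equations},
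Philos. Trans. Roy. Soc. A \textbf{378}, 2020; arXiv:2006.08325.

\bibitem{NV22} J. van Neerven, M. Veraar,
\textit{Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{10}: 516--581, 2022; arXiv:2006.06964.

\bibitem{NZ} J. van Neerven, J. Zhu,
\textit{A maximal inequality for stochastic convolutions in $2$-smooth Banach spaces},
Electron. Commun. Probab. \textbf{16}: 689--705, 2011.

\bibitem{Nei} A.L. Neidhardt,
``Stochastic integrals in $2$-uniformly smooth Banach spaces'',
Ph.D. thesis, University of Wisconsin, 1978.

\bibitem{Ond} M. Ondrej\'at,
\textit{Uniqueness for stochastic evolution equations in Banach spaces},
Dissertationes Math. \textbf{426}, 2004.

\bibitem{Pin} I. Pinelis,
\textit{Optimum bounds for the distributions of martingales in Banach spaces},
Ann. Probab. \textbf{22}: 1679--1706, 1994.

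\bibitem{RS} A. Rakhlin, K. Sridharan,
\textit{On equivalence of martingale tail bounds and deterministic regret inequalities},
arXiv:1510.03925.

\bibitem{RY} D. Revuz, M. Yor,
``Continuous martingales and Brownian motion'',
3rd ed., Springer, Berlin, 1999.

\bibitem{Tub} L. Tubaro,
\textit{An estimate of Burkholder type for stochastic processes defined by the stochastic integral},
Stochastic Anal. Appl. \textbf{2}: 187--192, 1984.

\bibitem{VW} M. Veraar, J. van Winden,
\textit{No free lunch for continuity of stochastic convolutions},
arXiv:2609.12688.

\bibitem{ZBL} J. Zhu, Z. Brze\'zniak, W. Liu,
\textit{Maximal inequalities and exponential estimates for stochastic convolutions driven by L\'evy-type processes in Banach spaces with application to stochastic quasi-geostrophic equations},
arXiv:1907.11867.

\bibitem{ZK} P. Zorin-Kranich,
\textit{$A_1$ Fefferman--Stein inequality for maximal functions of martingales in uniformly smooth spaces},
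arXiv:2106.07281.

\end{thebibliography}

\end{document}
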